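\documentclass[12pt,oneside]{article}

\usepackage[scale=0.7]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\dist}{dist}

\title{Triangles of Any Shape on a Closed Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A triangle is inscribed in a plane curve if its three vertices lie on the curve.
Meyerson proved in 1980 that all but at most two points of any Jordan curve are vertices of inscribed equilateral triangles.
We prove the same statement for triangles of every prescribed shape, which answers a question left open by Schwartz.
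No regularity is assumed, and the number two is optimal for each shape.
The proof turns three exceptional points into a relation on the circle and computes the degree of a closed curve in this relation.
It also gives a version of the theorem for plane continua.
\end{abstract}

\section{Introduction}

Fix a nondegenerate triangle $T$. Say that a point of a simple closed curve $J$ in the plane is \emph{missed} if it is not a vertex of any triangle that is inscribed in $J$ and similar to $T$.
How many points can be missed?
For a rhombus whose acute angle is smaller than every angle of $T$, both acute corners are missed.
We prove that no curve, however wild, has a third missed point.

\begin{theorem}[version 1]\label{thm:main}
For every triangle $T$ and every simple closed curve $J$ in the plane, all but at most two points of $J$ are vertices of inscribed triangles similar to $T$.
\end{theorem}

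The proof gives more. Call two triangles \emph{directly similar} if an orientation preserving similarity takes one to the other. Following \cite{schwartz}, call a triangle \emph{gracefully inscribed} in $J$ if its vertices have the same counterclockwise cyclic order on the triangle as on $J$.

\addtocounter{theorem}{-1}
\begin{theorem}[version 2]
Among any three points of a simple closed curve $J$ in the plane, at least one is a vertex of a gracefully inscribed triangle that is directly similar to $T$.
\end{theorem}

The existence of the triangle depends only on the way the three points are connected to each other. Recall that a continuum is a nonempty compact connected metric space.

\begin{theorem}\label{thm:continua}
Let $p_1,p_2,p_3$ be distinct points of a set $K$ in the plane, and suppose that any two of them lie in a continuum in $K$ that does not contain the third.
Then one of the three points is a vertex of a triangle that is directly similar to $T$ and has all of its vertices in $K$.
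\end{theorem}

For example, Theorem~\ref{thm:continua} applies to the three endpoints of a triod.
Connected open subsets of a locally connected continuum are arcwise connected, so it also shows that in a locally connected plane continuum, all but at most two of the non-cut points are vertices of inscribed triangles similar to $T$.

\subsection{Background}

Problems about inscribed polygons go back to the question of Toeplitz whether every simple closed curve contains the vertices of a square; see \cite{matschke} for a survey.
Meyerson \cite{meyerson} proved version 1 of Theorem~\ref{thm:main} for equilateral $T$, by way of the equilateral case of the statement about triods above.
That every shape can be inscribed somewhere follows from work of Meyerson, of Kronheimer and Kronheimer \cite{kronheimer}, and of Nielsen \cite{nielsen}. Nielsen showed moreover that the vertices of the inscribed copies are dense in the curve.

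Schwartz \cite{schwartz} took up the following question.
\begin{quote}
Does Meyerson's theorem hold for triangles that are not equilateral?
\end{quote}
He proved that for each curve $J$ it holds, in a stronger form discussed in Section~\ref{sec:difficulties}, for uncountably many shapes.
These shapes depend on $J$, and he points out that the theorem was not known for a single fixed shape other than the equilateral one.
For a fixed shape and an arbitrary curve, we know of no result beyond Nielsen's.

Our proof has some resemblance to that of Dobbins, Kim, Montejano, and Rold\'an-Pensado \cite{shadows}, who showed that at most two coordinate shadows of a simple closed curve in $\R^d$ are paths.
They encode three such shadows as relations on the circle, combine these into one closed curve in the torus, and get a contradiction from its degree.
Their relations are built and composed with fiber products, as in the mountain climbing argument of Goodman, Pach, and Yap \cite{gpy}.
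We also compute a degree from three missed points, although the relations are different.
Two of our ingredients are classical. Comparing a curve with its image under a similarity centered at one of its points, and testing at a farthest point, is standard in this subject \cite{meyerson,nielsen}. The computation of the turning of a chord is in the spirit of Hopf \cite{hopf}.

\subsection{Organization and structure of proof}

We argue by contradiction, starting from three points that are not vertices.
In Section~\ref{sec:three} we consider the relation formed by all chords with an endpoint at one of these points.
Erecting copies of $T$ on these chords gives three winding numbers, one for each vertex of $T$, and we show that they are constant on the relation.
In Section~\ref{sec:intuition} a closed curve of degree $(1,1)$ in the relation shows that the three numbers add up to $1$.
This already proves the theorem when the two longest sides of $T$ are equal.
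In Section~\ref{sec:general} we show that a positive winding number forces the two branches of the curve at a missed point to spiral in opposite directions, which a simple curve cannot do.
Theorem~\ref{thm:continua} is proved at the end of that section.

\subsection{Notation and Terminology}

We identify the plane with $\C$.
Let $v_1,v_2,v_3$ be the vertices of $T$ in counterclockwise order, and let $\theta_i$ be the angle at $v_i$. Indices are taken modulo $3$, except for the parameters $t_j$ below.
A \emph{copy} of $T$ is a triple $(h(v_1),h(v_2),h(v_3))$, where $h(z)=\lambda z+\mu$ and $\lambda\neq0$.
Put
\[
\tau_i=\frac{v_i-v_{i+1}}{v_{i+2}-v_{i+1}},\qquad
m_i(x,y)=x+\tau_i(y-x)=y+(1-\tau_i)(x-y).
\]
For $x\neq y$, the \emph{apex} $m_i(x,y)$ is the point corresponding to $v_i$ in the unique copy of $T$ in which $x$ and $y$ correspond to $v_{i+1}$ and $v_{i+2}$.
We have $\operatorname{Im}\tau_i>0$. The numbers $\abs{\tau_i}$ and $\abs{1-\tau_i}$ are the lengths of the two sides at $v_i$ divided by the length of the opposite side.

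A closed curve is a continuous map $\gamma:\R\to\C$ of period $1$.
A \emph{forward copy} of $T$ on $\gamma$ is a copy of the form $(\gamma(u_1),\gamma(u_2),\gamma(u_3))$ with $u_1<u_2<u_3<u_1+1$.
If $\gamma$ is simple and runs counterclockwise, then the forward copies are gracefully inscribed.

A relation on the circle is a subset of the torus $(\R/\Z)^2$. The degree of a closed curve in the torus is the pair of degrees of its two coordinates.
We view the complement of the diagonal as the quotient of the strip
\[ S=\{(s,t)\in\R^2: s<t<s+1\} \]
by the translation $(s,t)\mapsto(s+1,t+1)$.

We write $\Arg$ for the principal value of the argument.
The \emph{turning} of a path in $\C\setminus\{0\}$ is the total change of a continuous argument along it.
We often use that a continuous function from a convex set to $\C\setminus\{0\}$ has a continuous argument.

\section{Three missed points}\label{sec:three}

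Fix a closed curve $\gamma$, not necessarily simple, and parameters $t_1<t_2<t_3<t_1+1$. Set $t_{j+3}=t_j+1$ for all $j\in\Z$, and let $p_j=\gamma(t_j)$.
Throughout this section we make two assumptions.
\begin{enumerate}
\item[(A)] $\gamma(u)=p_j$ only for $u\in t_j+\Z$.
\item[(B)] No $p_j$ is a vertex of a forward copy of $T$ on $\gamma$.
\end{enumerate}
Consider the relation
\[ R=\{(s,t)\in S : s=t_j \text{ or } t=t_j \text{ for some } j\in\Z\}. \]
By (A), we have $\gamma(s)\neq\gamma(t)$ for $(s,t)\in R$.
Let $\Lambda(s,t)$ be the loop that follows $\gamma$ on $[t,s+1]$ and then follows the straight segment from $\gamma(s)$ to $\gamma(t)$.

\begin{lemma}\label{lem:constant}
For each $i$ and each $(s,t)\in R$, the loop $\Lambda(s,t)$ avoids the apex $m_i(\gamma(s),\gamma(t))$.
Its winding number about the apex is an integer $w_i$ that does not depend on $(s,t)\in R$.
\end{lemma}

\begin{proof}
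The apex is not on the line through $\gamma(s)$ and $\gamma(t)$, since $\tau_i$ is not real.
If it were equal to $\gamma(u)$ with $t<u<s+1$, then $\gamma(s),\gamma(t),\gamma(u)$ would be the vertices of a forward copy of $T$, contrary to (B).
Both the loop and the apex vary continuously with $(s,t)$, so the winding number is locally constant on $R$.

The set $R$ is the union of the segments $V_j=\{t_j\}\times(t_j,t_j+1)$ and $H_j=(t_j-1,t_j)\times\{t_j\}$ for $j\in\Z$.
Each $V_j$ meets both $H_{j+1}$ and $H_{j+2}$. Hence $R$ is connected.
\end{proof}

With only two marked points $R$ would be disconnected, so the third point is already needed here.

\begin{lemma}\label{lem:short}
If $\abs{\tau_i}\geq1$ or $\abs{1-\tau_i}\geq1$, then $w_i=0$.
\end{lemma}

\begin{proof}
Choose $u\in(t_1,t_1+1)$ so that $\gamma(u)$ is as far from $p_1$ as possible, and let $B$ be the closed disk with center $p_1$ and radius $\abs{\gamma(u)-p_1}$.
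Every loop $\Lambda(s,t)$ lies in $B$.
If $\abs{\tau_i}\geq1$, take $(s,t)=(t_1,u)$. If $\abs{1-\tau_i}\geq1$, take $(s,t)=(u,t_1+1)$.
In both cases the apex is not in the interior of $B$, so it is joined to infinity by a ray that avoids the loop.
\end{proof}

Let $\alpha_j$ be the turning of $\gamma(u)-p_j$ for $u\in[t_{j+1},t_{j+2}]$. This is the angle under which $p_j$ sees the opposite arc, and it is defined by (A). Put
\[ \alpha=\alpha_1+\alpha_2+\alpha_3. \]

\begin{lemma}\label{lem:sum}
$2\pi(w_1+w_2+w_3)=\alpha+\pi$.
\end{lemma}

\begin{proof}
Let $c_i=v_{i+2}-v_{i+1}$ and $E(z_1,z_2,z_3)=c_1z_1+c_2z_2+c_3z_3$.
Since $c_i\tau_i=-c_{i+2}$ and $c_i(1-\tau_i)=-c_{i+1}$, we have for each $i$
\begin{equation}\label{eq:E}
E(z_1,z_2,z_3)=c_i\bigl(z_i-m_i(z_{i+1},z_{i+2})\bigr).
\end{equation}
So $E$ vanishes exactly on the copies of $T$ and on the triples of equal points.

We compute $w_i$ at $(t_{i+1},t_{i+2})\in R$.
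Keep $z_{i+1}=p_{i+1}$ and $z_{i+2}=p_{i+2}$ fixed.
Let $\Omega_i'$ be the turning of $E$ as $z_i$ runs forward along $\gamma$ from $p_{i+2}$ to $p_i$, and let $\Omega_i''$ be the turning as it continues from $p_i$ to $p_{i+1}$.
The segment from $p_{i+1}$ to $p_{i+2}$ is seen from the apex under the angle $+\theta_i$. By \eqref{eq:E},
\begin{equation}\label{eq:wi}
2\pi w_i=\Omega_i'+\Omega_i''+\theta_i.
\end{equation}

Now fix $j$, and evaluate $E$ at
\[ z_j=p_j,\qquad z_{j+1}=\gamma(u),\qquad z_{j+2}=\gamma(u') \]
on the parameter triangle $t_{j+1}\leq u\leq u'\leq t_{j+2}$.
The three points are not all equal by (A), and they do not form a copy of $T$ by (B).
Hence $E$ has a continuous argument on this triangle.
Traverse each side of the triangle in the direction of increasing parameters.
Along the side $u=t_{j+1}$ the turning of $E$ is $\Omega'_{j+2}$.
Along the side $u'=t_{j+2}$ it is $\Omega''_{j+1}$.
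Along the side $u=u'$ we have $E=c_j(p_j-\gamma(u))$, so the turning is $\alpha_j$.
Therefore
\[ \Omega'_{j+2}+\Omega''_{j+1}=\alpha_j. \]
Sum over $j$, and use \eqref{eq:wi} and $\theta_1+\theta_2+\theta_3=\pi$.
\end{proof}

\section{Intuition}\label{sec:intuition}

\subsection{Relations and Degree}

To find $\alpha$ we look at a closed curve in the relation $R$.
Hold one end of a chord at $p_j$ and slide the other end along the opposite arc.
Three such moves, one for each point, return the chord to its place with its ends exchanged.
This odd number of moves plays the role of the three orientation reversing relations in \cite{shadows}.

\begin{lemma}\label{lem:degree}
Assume \textup{(A)}. Then $\alpha$ is an odd multiple of $\pi$, and it changes sign when $\gamma$ is reversed.
If $\gamma$ is simple and runs counterclockwise, then $\alpha=\pi$.
\end{lemma}

\begin{proof}
Let $\psi$ be the polygonal path in $R$ with vertices
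\[
(t_1,t_2),\ (t_1,t_3),\ (t_2,t_3),\ (t_2,t_4),\ (t_3,t_4),\ (t_3,t_5),\ (t_4,t_5).
\]
In the torus it is a closed curve of degree $(1,1)$.
Along its six edges the chord $\gamma(t)-\gamma(s)$ turns by $\alpha_1,\alpha_3,\alpha_2,\alpha_1,\alpha_3,\alpha_2$.
The first three edges take the chord from $p_2-p_1$ to $p_1-p_2$, so $\alpha$ is an odd multiple of $\pi$.
Reversing $\gamma$ reverses each of the three arcs, and so changes the sign of each $\alpha_j$.

Suppose that $\gamma$ is simple and counterclockwise. Then the chord is nonzero on all of $S$.
As in \cite{shadows}, a closed curve of degree $(1,1)$ that avoids the diagonal can be deformed, avoiding the diagonal, to the curve $u\mapsto(u,u+\frac12)$; a straight line homotopy in $S$ does this.
Thus $2\alpha$ is the turning of $\gamma(u)-\gamma(u+\frac12)$ for $u\in[0,1]$.
By the Schoenflies theorem there is an embedding $h$ of the closed unit disk in $\C$ with $h(e^{2\pi \mathrm{i}u})=\gamma(u)$.
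The loops
\[ u\mapsto h(e^{2\pi \mathrm{i}u})-h(-\lambda e^{2\pi \mathrm{i}u}),\qquad 0\leq\lambda\leq1, \]
avoid $0$, and they deform $\gamma(u)-\gamma(u+\frac12)$ to $\gamma(u)-h(0)$.
The last loop turns by $2\pi$, so $\alpha=\pi$.
\end{proof}

\subsection{A Special Case}

What we have so far is enough for a family of shapes that includes the equilateral triangle.

\begin{theorem}[A special case of Theorem~\ref{thm:main}]\label{thm:special}
Theorem~\ref{thm:main} holds if the two longest sides of $T$ have equal length.
\end{theorem}

\begin{proof}
Suppose that three points of $J$ violate version 2, and parameterize $J$ counterclockwise. Then (A) and (B) hold.
No side of $T$ is strictly longer than both of the others, so $w_1=w_2=w_3=0$ by Lemma~\ref{lem:short}.
But $w_1+w_2+w_3=1$ by Lemmas~\ref{lem:sum} and~\ref{lem:degree}.
\end{proof}

For other shapes this argument leaves one possibility, namely that $w_i=1$ for the vertex $v_i$ opposite the longest side.
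The idea for excluding it is as follows.
The apex over a chord that starts at $p_1$ is obtained by shrinking the chord and rotating it counterclockwise about $p_1$.
To wind around all of these apexes, the curve has to spiral counterclockwise as it approaches $p_1$ along its incoming branch.
For chords that end at $p_1$ the rotation is clockwise, so the outgoing branch has to spiral the other way.
The next section makes this precise.

\section{The General Case of Theorem~\ref{thm:main}}\label{sec:general}

\subsection{Composing a relation with itself}

Let $\eta:[0,1]\to\C$ be continuous, with $\eta(0)=\eta(1)=0$ and with no other zeros.
Let $\Theta$ be a continuous argument of $\eta$ on $(0,1)$, and let $\rho_0=\max\abs{\eta}$.
For $0<\rho\leq\rho_0$, denote the first and last visits of $\eta$ to the circle of radius $\rho$ by
\[ a(\rho)=\min\{u:\abs{\eta(u)}=\rho\},\qquad b(\rho)=\max\{u:\abs{\eta(u)}=\rho\}. \]
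Note that $\abs{\eta}<\rho$ on $[0,a(\rho))$ and on $(b(\rho),1]$.

For $0<\kappa<1$, the fiber product of $\kappa\abs{\eta}$ and $\abs{\eta}$ is the relation
\[ \Gamma=\{(t,u):\abs{\eta(u)}=\kappa\abs{\eta(t)}\}. \]
We would like to know how $\Theta$ changes under repeated composition of $\Gamma$.
For a wild curve $\Gamma$ need not contain useful paths. We use instead the pairs $(b(\rho),b(\kappa\rho))\in\Gamma$, which can be composed with each other directly.

\begin{lemma}\label{lem:spiral}
Let $\sigma\in\C$ with $\operatorname{Im}\sigma>0$ and $\kappa=\abs{\sigma}<1$.
Suppose that for every $t\in(0,1)$, the loop formed by $\eta$ on $[t,1]$ and the segment from $0$ to $\eta(t)$ avoids the point $\sigma\eta(t)$ and has positive winding number about it.
Then $\Theta(b(\rho))\to+\infty$ as $\rho\to0$.
\end{lemma}

\begin{proof}
We first show that for $0<\rho\leq\rho_0$,
\begin{equation}\label{eq:step}
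\Theta(b(\kappa\rho))-\Theta(b(\rho))>\Arg\sigma.
\end{equation}
Let $t_*=b(\rho)$ and $u_*=b(\kappa\rho)$, so that $0<t_*<u_*<1$.
By hypothesis, the function
\[ F(t,u)=\frac{\eta(u)}{\eta(t)}-\sigma \]
has no zero on the convex set $\{(t,u): t_*\leq t\leq u_*,\ t\leq u\leq1\}$.
On the edge $t=u$ it is equal to $1-\sigma$.
Let $\Phi$ be the continuous argument of $F$ that equals $\Arg(1-\sigma)$ on this edge.

Let $w\geq1$ be the winding number in the hypothesis for $t=t_*$, and divide the corresponding loop by $\eta(t_*)$.
As seen from $\sigma$, its curved part turns by $\Phi(t_*,1)-\Arg(1-\sigma)$.
Its straight part is $[0,1]$. There $z-\sigma$ stays in the lower half-plane, so this part turns by $\Arg(1-\sigma)-(\Arg\sigma-\pi)$. Hence
\[ \Phi(t_*,1)=2\pi w+\Arg\sigma-\pi. \]

We estimate $\Phi(t_*,u_*)$ in two ways. Both use that $\abs{\Arg(1-\omega)}<\pi/2$ whenever $\abs{\omega}\leq1$ and $\omega\neq1$.
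For $u\in[u_*,1]$ we have
\[ F(t_*,u)=-\sigma(1-\omega),\qquad \omega=\frac{\eta(u)}{\sigma\eta(t_*)}. \]
Here $\abs{\omega}\leq1$ by the choice of $u_*$, and $\omega=0$ at $u=1$.
So $\Phi(t_*,u)=\Phi(t_*,1)+\Arg(1-\omega)$, and
\[ \Phi(t_*,u_*)>2\pi w+\Arg\sigma-\tfrac{3\pi}{2}. \]
For $t\in[t_*,u_*]$ we have
\[ F(t,u_*)=\frac{\eta(u_*)}{\eta(t)}\,(1-\omega'),\qquad \omega'=\frac{\sigma\eta(t)}{\eta(u_*)}. \]
Here $\abs{\omega'}\leq1$ by the choice of $t_*$, and $\omega'=\sigma$ at $t=u_*$.
So $\Phi(t,u_*)=\Theta(u_*)-\Theta(t)+\Arg(1-\omega')$, and
\[ \Phi(t_*,u_*)<\Theta(u_*)-\Theta(t_*)+\tfrac{\pi}{2}. \]
Together these give $\Theta(u_*)-\Theta(t_*)>2\pi(w-1)+\Arg\sigma$, which proves \eqref{eq:step}.

Now write $\rho=\kappa^n\rho'$ with $\kappa\rho_0<\rho'\leq\rho_0$.
Applying \eqref{eq:step} $n$ times gives
\[ \Theta(b(\rho))\geq\Theta(b(\rho'))+n\Arg\sigma. \]
The parameter $b(\rho')$ lies in the compact interval $[b(\rho_0),b(\kappa\rho_0)]\subset(0,1)$, on which $\Theta$ is bounded.
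Since $\Arg\sigma>0$ and $n\to\infty$ as $\rho\to0$, the lemma follows.
\end{proof}

We return to the setting of Section~\ref{sec:three}.
After translating the parameter and the plane, we may assume that $t_1=0$ and $p_1=0$.
From now on $\Theta$, $a$, $b$, and $\rho_0$ refer to the restriction of $\gamma$ to $[0,1]$.

\begin{lemma}\label{lem:diverge}
If \textup{(A)} and \textup{(B)} hold and $\alpha>0$, then
\[ \Theta(b(\rho))-\Theta(a(\rho))\to+\infty\quad\text{as }\rho\to0. \]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sum} there is an $i$ with $w_i>0$, and by Lemma~\ref{lem:short} we have $\abs{\tau_i}<1$ and $\abs{1-\tau_i}<1$.

For $0<t<1$ the pair $(0,t)$ is in $R$, and its apex is $\tau_i\gamma(t)$.
By Lemma~\ref{lem:constant}, we can apply Lemma~\ref{lem:spiral} with $\eta=\gamma$ and $\sigma=\tau_i$. Thus $\Theta(b(\rho))\to+\infty$.

The pair $(1-t,1)$ is also in $R$, and its apex is $(1-\tau_i)\gamma(1-t)$.
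The loop $\Lambda(1-t,1)$ follows $\gamma$ on $[0,1-t]$ and returns to $0$ along a segment.
Reversing a loop and applying complex conjugation each change the sign of a winding number, so doing both preserves it.
We can therefore apply Lemma~\ref{lem:spiral} with
\[ \eta(u)=\overline{\gamma(1-u)},\qquad \sigma=\overline{1-\tau_i}. \]
This path has the continuous argument $-\Theta(1-u)$, and its last visit to the circle of radius $\rho$ is at $1-a(\rho)$.
Thus $-\Theta(a(\rho))\to+\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Suppose that three points of $J$ violate version 2, and let $\gamma$ be a counterclockwise parameterization of $J$.
Then (A) and (B) hold, and $\alpha=\pi$ by Lemma~\ref{lem:degree}.
So Lemma~\ref{lem:diverge} applies, and the following claim gives a contradiction.

\begin{claim}\label{clm:bounded}
For $0<\rho<\rho_0$ we have $\Theta(b(\rho))-\Theta(a(\rho))<6\pi$.
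\end{claim}

\begin{proof}
Write $a=a(\rho)$ and $b=b(\rho)$. Then $a<b$, so $\gamma(a)\neq\gamma(b)$.
Let $\xi$ be the counterclockwise arc of the circle $\abs{z}=\rho$ from $\gamma(a)$ to $\gamma(b)$, and let $\delta\in(0,2\pi)$ be its angle.
Let $J'$ be obtained from $J$ by replacing $\gamma([a,b])$ with $\xi$.
The rest of $J$ lies in the open disk $\abs{z}<\rho$, so $J'$ is a simple closed curve.

Let $Z$ be the loop that follows $\gamma$ on $[a,b]$ and returns along $\xi$.
It avoids $0$, and its winding number $n$ about $0$ satisfies
\[ \Theta(b)-\Theta(a)=\delta+2\pi n. \]
Choose a point $o$ inside $J$ so close to $0$ that $\abs{o}<\rho$ and $Z$ has winding number $n$ about $o$.
Then $o$ is on neither $J$ nor $J'$, and $n$ is the difference of the winding numbers of $J$ and $J'$ about $o$.
Both curves are simple, so $n\leq2$.
\end{proof}

This proves version 2 of Theorem~\ref{thm:main}, and with it version 1. \qed

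\subsection{Proof of Theorem~\ref{thm:continua}}

We may assume that $K=K_1\cup K_2\cup K_3$, where $K_j$ is a continuum that contains $p_{j+1}$ and $p_{j+2}$ but not $p_j$.
Let $P=\{p_1,p_2,p_3\}$, and consider the nine similarities $f_{ij}(z)=m_i(p_j,z)$.
Call a set $M\supset P$ \emph{free} if $f_{ij}(M)\cap M=\{p_j\}$ for all $i$ and $j$.
This says exactly that no point of $P$ is a vertex of a copy of $T$ in $M$.
Suppose for a contradiction that $K$ is free.

We use two facts about continua \cite[Chapters V and VIII]{nadler}.
A continuum that is locally connected at all but finitely many points is locally connected, and a locally connected continuum is arcwise connected.

\begin{claim}\label{clm:arcs}
There are arcs $L_1,L_2,L_3$ with free union such that $L_j$ has endpoints $p_{j+1}$ and $p_{j+2}$ and does not contain $p_j$.
\end{claim}

\begin{proof}
For $x\in K$, let $r(x)$ be the distance from $x$ to the union of all the sets $f_{ij}(K)$ and $f_{ij}^{-1}(K)$.
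Then $r(x)\leq\dist(x,P)$. Since $K$ is compact and free, $r(x)>0$ for $x\notin P$.
Let $B_x$ be the closed disk with center $x$ and radius $r(x)/3$, and let $K^+=\bigcup_{x\in K}B_x$.

We check that $K^+$ is free.
Let $f=f_{ij}$, and suppose that $z\in B_x$ and $f(z)\in B_{x'}$. Put $d=\abs{x'-f(x)}$.
Then $r(x')\leq d$ and $\abs{\tau_i}\,r(x)\leq\abs{\tau_i}\,\abs{x-f^{-1}(x')}=d$. Hence
\[ d\leq\tfrac13r(x')+\tfrac13\abs{\tau_i}\,r(x)\leq\tfrac23d. \]
So $x'=f(x)$, which forces $x=x'=p_j$. Since $r(p_j)=0$, we get $z=p_j$.

Now fix $j$. For each $n\in\Z$, cover the compact set
\[ \{x\in K_j: 2^{n}\leq\dist(x,P)\leq2^{n+1}\} \]
by finitely many disks $B_x$ with centers in that set.
Let $K_j^+$ be the union of $K_j$ and all of the chosen disks.
These disks avoid $P$, and they form a locally finite family in $\C\setminus\{p_{j+1},p_{j+2}\}$.
Thus $K_j^+$ is a continuum in $K^+$ that does not contain $p_j$.
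Near any of its points other than $p_{j+1}$ and $p_{j+2}$ it is a finite union of closed disks, so it is locally connected there.
By the two facts above, it contains the required arc $L_j$.
\end{proof}

If any two of the arcs meet only in their common endpoint, then their union is a simple closed curve, and this contradicts Theorem~\ref{thm:main}.
Otherwise we may relabel the points so that $L_2$ and $L_3$ share a point $x\neq p_1$. Note that $x\notin P$.
Let $L$ be the part of $L_3$ from $p_1$ to $x$.
Let $M$ be the loop that goes from $x$ to $p_2$ along $L_3$, then to $p_3$ along $L_1$, and then back to $x$ along $L_2$. This loop avoids $p_1$.

Let $\gamma$ be the closed curve that follows $L$, then $M$, and then $L$ backwards.
It passes through each $p_j$ exactly once, and its image is free.
So (A) and (B) hold for $\gamma$ and also for its reverse.
By Lemma~\ref{lem:degree} we may assume that $\alpha>0$, after reversing $\gamma$ and exchanging the names of $p_2$ and $p_3$ if necessary.
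For $\rho<\dist(p_1,M)$, the points $\gamma(a(\rho))$ and $\gamma(b(\rho))$ are the same point of $L$.
The two passes along $L$ cancel, so $\Theta(b(\rho))-\Theta(a(\rho))$ is $2\pi$ times the winding number of $M$ about $p_1$.
This does not depend on $\rho$, which contradicts Lemma~\ref{lem:diverge}. \qed

\section{Conclusion}

\subsection{Open Questions}

Theorem~\ref{thm:main} does not say which vertex of $T$ is placed at a given point, or how the inscribed triangles are related to each other.
\begin{enumerate}
\item\label{q1}
If reflections of $T$ are allowed, how many points of a simple closed curve can fail to be the vertex with the smallest angle in an inscribed triangle similar to $T$?
\item\label{q2}
For which $T$ does every simple closed curve carry a \emph{connected} set of gracefully inscribed copies of $T$ whose vertices cover all but two points of the curve?
\end{enumerate}

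\subsection{Difficulties of Generalization}\label{sec:difficulties}

The property in Question~\ref{q2} is the stronger form of Meyerson's theorem studied by Schwartz \cite{schwartz}.
He proved it for the equilateral triangle on every curve, and for uncountably many shapes on each given curve, and he left open whether it holds for all shapes.
It does not, so connectedness cannot be added to Theorem~\ref{thm:main}.

\begin{remark}
Let $J$ be a regular hexagon, and let $T$ have an angle greater than $2\pi/3$.
Then the vertices of any connected set of inscribed triangles similar to $T$ avoid an entire edge of $J$.
\end{remark}

\begin{proof}
The obtuse vertex cannot be at a corner of $J$, so throughout a connected set it stays in the interior of a single edge $e$.
A segment from a point of $e$ to a point of the opposite edge makes an angle between $\pi/3$ and $2\pi/3$ with $e$.
The hexagon lies on one side of the line through $e$, so a triangle with a vertex on the opposite edge has an angle of at most $2\pi/3$ at its vertex on $e$.
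\end{proof}

The same hexagon has six points that are never the obtuse vertex. So the bound of two also fails if an arbitrary vertex of $T$ is prescribed in advance.

\end{document}
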